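# Sharp conformal lower bounds for the first Neumann eigenvalue of a planar domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gol'dshtein and Ukhlov bounded $1/\lambda_1(\Omega)$ by a multiple of $\|\psi'\|_{L^\alpha}^2$, where $\psi$ is the Riemann map and $\alpha>2$. We show that, at fixed area, the optimal dependence on this norm is logarithmic, and we find the exact coefficient of the logarithm for every $\alpha$. We determine the best constant in their inequality to within $1/2$ for all $\alpha$, and to within $o(1)$ as $\alpha\to2$ and as $\alpha\to\infty$. We also prove an endpoint inequality with the optimal coefficient. Finally, we show that the infimum of $\lambda_1|\Omega|$ over $K$-quasidiscs is asymptotic to $4\pi/(K^2\log K)$.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be simply connected with finite area $A$, and let $\psi:\mathbb D\to\Omega$ be any Riemann map. Let $0=\lambda_0\le\lambda_1\le\cdots$ be the min–max values of the Neumann Laplacian. Norms $\|\cdot\|_s$ refer to the probability measure $dm=dx\,dy/\pi$ on $\mathbb D$. Put

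$$
P=P(\Omega)=\frac{4\pi}{\lambda_1A},\qquad \rho=\frac{\pi|\psi'|^2}{A},
$$

so that $P$ is scale invariant and $\rho$ is a probability density. For $2<\alpha\le\infty$ put

$$
p=\frac\alpha2,\qquad q=\frac{\alpha}{\alpha-2},\qquad R=\|\rho\|_p=\frac{\pi\|\psi'\|_\alpha^2}{A},\qquad E_\alpha=q\log R,
$$

with $q=1$ if $\alpha=\infty$. Also put $E_2=\int\rho\log\rho\,dm$. These are the Rényi entropies of $\rho$. By Jensen's inequality, $E_\alpha$ is nonnegative and nondecreasing in $\alpha$. We write $j=j'_{1,1}\approx1.84118$, so that $\lambda_1(\mathbb D)=j^2$.

Let $C_\alpha$ be the best constant, over all pairs $(\Omega,\psi)$, in

$$
1/\lambda_1\le C_\alpha\|\psi'\|_\alpha^2 .
$$

Equivalently, $4C_\alpha=\sup P/R$.

### Known results

The main theorem of Gol'dshtein and Ukhlov [6, Theorem A] says that the spectrum is discrete if $\psi'\in L^\alpha$ for some $\alpha>2$, and that

$$
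C_\alpha\le4(q+1)^{1+1/q}. \tag{1}
$$

They also show that $C_\infty=j^{-2}$. The constant (1) is used again in [7, 8]. Other explicit Poincaré–Sobolev constants, such as those of [12], can be inserted in their argument, but the resulting bound is always linear in $R$.

Menovschikov [11] proved a Poincaré inequality under an Orlicz condition of $L\log L$ type, in terms of the Trudinger constant of the disc. Solomyak's estimates for $L\log L$ weights [14] imply discreteness and $1/\lambda_k\le CA(1+E_2)/k$, with an unspecified $C$. So a logarithmic upper bound without constants follows from known theory.

A *$K$-quasidisc* is the image of $\mathbb D$ under a $K$-quasiconformal homeomorphism of $\mathbb C$. For these domains, Gol'dshtein, Pchelintsev and Ukhlov [7] bound $P$ by a function of $K$ containing the factor $\exp\bigl(K^2\pi^2(2+\pi^4)^2/(2\log3)\bigr)$. In [9] they use extension operators to obtain a bound involving the circumradius instead of the area.

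### New results

To my knowledge, the explicit inequalities and all the optimal constants below are new.

**Theorem 1.** *Let $2<\alpha\le\infty$ and $\psi'\in L^\alpha$. Put $X=E_\alpha+\log(4e)$. Then*

$$
P\le\begin{cases}X,&X\ge q,\\ q\,e^{X/q-1},&X\le q.\end{cases}
$$

*The first case always occurs if $\alpha\ge7/2$. It reads*

$$
\frac1{\lambda_1}\le\frac{A}{4\pi}\left(\frac{\alpha}{\alpha-2}\log\frac{\pi\|\psi'\|_\alpha^2}{A}+\log(4e)\right).
$$

*The coefficient of the logarithm is optimal for every $\alpha$: there are domains with $E_\alpha$ arbitrarily large and $P\ge E_\alpha-\log2$.*

**Theorem 2.** *For every $2<\alpha<\infty$,*

$$
\frac1{2e(\alpha-2)}<C_\alpha<\frac1{2e(\alpha-2)}+\frac12. \tag{2}
$$

*Moreover,*

$$
C_\alpha=\frac1{2e(\alpha-2)}+\frac{5+12\log2}{16e}+o(1)\qquad(\alpha\to2), \tag{3}
$$

$$
j^{-2}\le C_\alpha\le j^{-2}\bigl(j^2/\sqrt e\bigr)^{4/\alpha}\qquad(\alpha\ge4). \tag{4}
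$$

For example, (1) gives $C_4\le20.8$, whereas (2) gives $C_4<0.6$. We do not determine $C_\alpha$ exactly at a fixed finite $\alpha$.

**Theorem 3.** *Suppose only that $E_2<\infty$. Then the spectrum is discrete, and*

$$
P\le2E_2+2\log(8e),\qquad\lambda_k\ge\frac{\pi k}{4A(1+E_2)}\quad(k\ge1). \tag{5}
$$

*The coefficient $2$ of $E_2$ is optimal, whatever additive constant is allowed. Also, if $\omega\ge0$ is nondecreasing and $\omega(x)=o(\log x)$, then $P$ is unbounded on some family of domains on which $\int\rho\,\omega(\rho)\,dm$ is bounded.*

**Theorem 4.** *Every $K$-quasidisc satisfies*

$$
P\le\tfrac12(1+K^2)\log\bigl(16e(1+K^2)\bigr).
$$

*This is asymptotically sharp: the supremum of $P$ over $K$-quasidiscs is $(1+o(1))K^2\log K$ as $K\to\infty$.*

The main idea is to estimate the Neumann energy of the positive and negative parts of a function separately, using sharp entropy inequalities. The factor $e$ in (3) has the same origin as in the Ren–Wei asymptotics for Dirichlet Sobolev constants [13].

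## 2. Energy and entropy

For a probability density $\mu$ on $(\mathbb D,m)$, write $\operatorname{Ent}\mu=\int\mu\log\mu\,dm$. Besides Pólya–Szegő symmetrization in the plane and on the sphere [1], we use the following classical facts.

* **Logarithmic Hardy–Littlewood–Sobolev inequality** [2, 4]. Let $J(\phi)=\iint\log\frac1{|z-w|}\phi(z)\phi(w)$, with Lebesgue measure. If $\phi$ is a probability density on $\mathbb C$ with $\phi\log\phi$ and $\phi\log(1+|z|^2)$ integrable, then
$$2J(\phi)\le\int\phi\log\phi+1+\log\pi. \tag{6}$$
* **Carleman's inequality** [3]. For $h$ in the Hardy space $H^2$, $\|h\|_4\le\|h\|_{H^2}$.
* **Lebedev–Milin inequality** [5, Ch. 5]. If $g=\sum_{n\ge1}g_nz^n$, then $\|e^g\|_{H^2}^2\le\exp\sum n|g_n|^2$.
* **Gibbs' inequality.** $\int\Phi\mu\,dm\le\operatorname{Ent}\mu+\log\int e^\Phi dm$.
* **Pinsker's inequality.** For probability densities, $\|\mu-\nu\|_1^2\le2\int\mu\log(\mu/\nu)\,dm$.

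Let $D(v)=\int|\nabla v|^2dx\,dy$. By conformal invariance,

$$
P=4\pi\sup_v\frac{\operatorname{Var}_{\rho m}v}{D(v)}, \tag{7}
$$

where $v$ ranges over the nonconstant functions in $H^1(\mathbb D)\cap L^2(\rho m)$.

For real $F\in L^s(m)$ with $s>1$, let $I(F)$, $\Gamma(F)$ and $B(F)$ be the quadratic forms, with respect to $m\times m$, whose kernels are

$$
\log\frac1{|z-w||1-z\bar w|},\qquad\log\left|\frac{1-z\bar w}{z-w}\right|,\qquad2\log\frac1{|1-z\bar w|}.
$$

Then $I=\Gamma+B$, and

$$
B(F)=2\sum_{n\ge1}\frac1n\Bigl|\int z^nF\,dm\Bigr|^2 .
$$

The first two kernels are $2\pi$ times the Neumann and Green functions of the disc. Let $\mathcal H$ consist of the functions in $H^1(\mathbb D)$ with zero mean on $\partial\mathbb D$. Then

$$
I(F)=2\pi\sup_{v\in\mathcal H}\frac{(\int vF\,dm)^2}{D(v)},\qquad
\Gamma(F)=2\pi\sup_{v\in H^1_0}\frac{(\int vF\,dm)^2}{D(v)}. \tag{8}
$$

In particular, all three forms are nonnegative.

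**Lemma 5.** *A probability density $\mu\in L^s(m)$, $s>1$, satisfies*

$$
I(\mu)\le\operatorname{Ent}\mu+1-\log2,\qquad B(\mu)\le\operatorname{Ent}\mu .
$$

*Proof.* Let $\phi$ be the Lebesgue density of the average of $\mu m$ and its image under $z\mapsto1/\bar z$. For $z\in\mathbb D$ we have $\phi(z)=\mu(z)/2\pi$ and $\phi(1/\bar z)=|z|^4\mu(z)/2\pi$. With $\ell=\int\mu\log|z|\,dm$, a change of variables gives

$$
2J(\phi)=I(\mu)+2\ell,\qquad\int\phi\log\phi=\operatorname{Ent}\mu-\log(2\pi)+2\ell .
$$

The first claim now follows from (6).

For the second, let $\mu_n=\int z^n\mu\,dm$, $g=\sum_{n=1}^N\bar\mu_nz^n/n$ and $\Sigma=\sum_{n=1}^N|\mu_n|^2/n$. The inequalities of Carleman and Lebedev–Milin give $\int e^{4\operatorname{Re}g}dm\le e^{2\Sigma}$. Gibbs' inequality with $\Phi=4\operatorname{Re}g$ gives $4\Sigma\le\operatorname{Ent}\mu+2\Sigma$. Let $N\to\infty$. ∎

**Lemma 6.** *Let $0\ne F\in L^s(m)$ with $s>1$. Put $y=\|F\|_1$ and $S=\operatorname{Ent}(|F|/y)$. Then*

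$$
I(F)\le y^2(S+1). \tag{9}
$$

*If $\int F\,dm=0$, then also*

$$
2I(F)\le y^2\bigl(S+\log(4e)\bigr),\qquad2B(F)\le y^2(S+\log8). \tag{10}
$$

*Proof.* Write $F=y(t_+\mu_+-t_-\mu_-)$, where $t_\pm\ge0$, $t_++t_-=1$, and $\mu_\pm$ are probability densities carried by disjoint sets. A term with $t_\pm=0$ is omitted. Then

$$
\sum t_\pm\operatorname{Ent}\mu_\pm=S-\sum t_\pm\log t_\pm\le S+\log2 .
$$

Convexity of $I$ and Lemma 5 give (9).

If $\int F\,dm=0$, then $t_\pm=1/2$. The kernels of $I$ and $B$ are both at least $-\log4$. Hence, for $Q=I$ and for $Q=B$,

$$
2Q(F)\le\tfrac12y^2\bigl(Q(\mu_+)+Q(\mu_-)+2\log4\bigr).
$$

Lemma 5 now gives (10). ∎

## 3. The upper bounds in Theorem 1, (2) and (4)

Let $\psi'\in L^\alpha$ with $\alpha>2$, and write $c=\log(4e)\approx2.386$. Call a real function $f$ *admissible* if it is bounded, $\int f\rho\,dm=0$ and $\int f^2\rho\,dm=1$. Since $H^1(\mathbb D)\subset L^{2q}(m)\subset L^2(\rho m)$, formulas (7) and (8) give

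$$
P=\sup_{f\text{ admissible}}2I(f\rho). \tag{11}
$$

For admissible $f$, put $y=\int|f|\rho\,dm\le1$, $\mu=|f|\rho/y$ and $S=\operatorname{Ent}\mu\ge0$. Consider the nonnegative relative entropies

$$
\kappa_1=\int\mu\log\frac{\mu}{f^2\rho}\,dm,\qquad\kappa_2=\int\mu\log\frac{\mu}{(\rho/R)^p}\,dm .
$$

Since $1/p+1/q=1$,

$$
\frac Sq+\kappa_1+\frac{\kappa_2}p=\int\mu\log\frac{\mu^2R}{f^2\rho^2}\,dm=\log\frac R{y^2}. \tag{12}
$$

If $\alpha=\infty$, replace $\kappa_2/p$ by $\int\mu\log(R/\rho)\,dm\ge0$. In all cases,

$$
y^2\le Re^{-S/q}. \tag{13}
$$

**The inequality of Theorem 1.** By (10), (11) and (13),

$$
P\le\sup_{0<Y\le1}Y(X-q\log Y).
$$

The maximum is attained at $Y=\min(1,e^{X/q-1})$, and has the stated value.

**Proof of (4).** The disc gives the lower bound. For $v\in\mathcal H$ we claim that

$$
\pi\|v\|_2^2\le j^{-2}D(v),\qquad\pi\|v\|_4^2\le e^{-1/2}D(v).
$$

For the first inequality, split $v$ orthogonally into its radial part and the remainder. The remainder has mean zero. The radial part vanishes on $\partial\mathbb D$, and the first Dirichlet eigenvalue $j_{0,1}^2$ exceeds $j^2$.

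For the second, use the notation of Lemma 6. Jensen's inequality gives $S\le4\log(\|F\|_{4/3}/y)$. By (9),

$$
I(F)\le(S+1)e^{-S/2}\|F\|_{4/3}^2\le2e^{-1/2}\|F\|_{4/3}^2,
$$

and the claim follows from (8) by duality.

For $\alpha\ge4$, Hölder's inequality gives

$$
\operatorname{Var}_{\rho m}v\le R\|v\|_{2q}^2\le R\bigl(\|v\|_2^2\bigr)^{1-4/\alpha}\bigl(\|v\|_4^2\bigr)^{4/\alpha}.
$$

With (7), this proves (4).

**The upper bound in (2).** Since $q-1=2/(\alpha-2)$, we must show that $4C_\alpha<2+(q-1)/e$. By (9), (10), (11) and (13),

$$
4C_\alpha\le\sup_{S\ge0}e^{-S/q}\min(S+c,\,2S+2). \tag{14}
$$

*Case $q\le3/2$.* Here $\alpha\ge6$, and (4) gives $C_\alpha<0.48$.

*Case $3/2\le q\le c$.* The supremum in (14) is attained at the crossing point $S=c-2$. It equals $(2c-2)e^{-(c-2)/q}$. This function of $q$ is concave on the interval. At $q=3/2$ its value is less than $2.15$ and its derivative is less than $0.37$. Hence, on this interval,

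$$
4C_\alpha\le2.15+0.37(q-\tfrac32)<2+(q-1)/e .
$$

*Case $q\ge c$.* Use $e^x\le1+(e-1)x$ on $[0,1]$ and $(e-1)c<2e-1$. Then

$$
4C_\alpha\le\frac qe\,e^{c/q}\le\frac{q+(e-1)c}e<2+\frac{q-1}e. \qquad∎
$$

## 4. The lower bounds in Theorems 1 and 2

For $-1<a<1$ let

$$
\phi_a(z)=\frac{z-a}{1-az},\qquad\delta=1-a^2,\qquad b_a=\phi_a'=\frac{\delta}{(1-az)^2}.
$$

The map $\phi_a$ carries $|b_a|^2m$ to $m$, and its inverse is $\phi_{-a}$. For $0<a<1$, consider the Neumann oval given by

$$
\psi=\phi_a+\phi_{-a}=\frac{2\delta z}{1-a^2z^2}.
$$

This map is univalent in $|z|<1/a$, because $z(1-a^2w^2)-w(1-a^2z^2)=(z-w)(1+a^2zw)$.

Put $\tau=\delta^2/(1+a^2)^2$, which can take any value in $(0,1)$. Power series give $\|b_a\pm b_{-a}\|_2^2=2(1\pm\tau)$ and $\|\psi'\|_\infty^2=\psi'(1)^2=4/\tau$. Hence

$$
E_\alpha\le E_\infty\le\log(2/\tau). \tag{15}
$$

Let $F=|b_a|^2-|b_{-a}|^2$, which has mean zero. Since $|F|\le|\psi'|\,|b_a-b_{-a}|$, we have $\int F^2/\rho\,dm\le4(1-\tau^2)\le4$. Also $\int z^nF\,dm=a^n-(-a)^n$, so $B(F)=2\log(1/\tau)$. Taking $f$ proportional to $F/\rho$ in (11) gives

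$$
P\ge\log(1/\tau)+\tfrac12\Gamma(F)\ge\log(1/\tau). \tag{16}
$$

Thus $P\ge E_\alpha-\log2$. As $\tau\to0$ we have $P\to\infty$, so $E_\alpha\to\infty$ by the upper bound already proved. This completes the proof of Theorem 1.

Now choose $\tau=e^{-q}$. By (15) and (16),

$$
4C_\alpha\ge Pe^{-E_\alpha/q}\ge\frac qe\,2^{-1/q}\ge\frac{q-\log2}e>\frac{q-1}e .
$$

This completes the proof of (2).

**The lower bound in (3).** Keep $\tau=e^{-q}$ and let $\varepsilon=\alpha-2\to0$. Then $\delta=(2+o(1))e^{-q/2}$. We refine both (15) and (16).

The potential of $m$ for the kernel of $\Gamma$ is $(1-|z|^2)/2$, and this kernel is Möbius invariant. Therefore, by bounded convergence,

$$
\Gamma(F)=\frac12-\int\bigl(1-|\phi_a\circ\phi_a|^2\bigr)dm\longrightarrow\frac12 .
$$

So $P\ge q+\frac14-o(1)$.

The function $\psi'$ is even, $|b_{-a}|\le\delta$ on $\{\operatorname{Re}z>0\}$, and $\|b_a\|_\alpha\ge1$. Hence $\|\psi'\|_\alpha\le2^{1/\alpha}(1+\delta)\|b_a\|_\alpha$, and

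$$
E_\alpha\le-\log2+2q\delta+\frac2\varepsilon\log\int|b_a|^\alpha dm .
$$

For $\varepsilon\le1$ and $n\ge1$ we have $\bigl|\binom\varepsilon n\bigr|\le\varepsilon/n$. Changing variables by $\phi_a$ therefore gives

$$
\int|b_a|^\alpha dm=\delta^{-\varepsilon}\int|1+aw|^{2\varepsilon}dm=\delta^{-\varepsilon}\sum_{n\ge0}\binom\varepsilon n^2\frac{a^{2n}}{n+1}\le\delta^{-\varepsilon}(1+\varepsilon^2).
$$

Thus $E_\alpha\le q-\log8+o(1)$, and

$$
4C_\alpha\ge Pe^{-E_\alpha/q}\ge\frac{q+\log8+1/4}{e}-o(1). \tag{17}
$$

Since $q=1+2/(\alpha-2)$, this is the lower bound in (3).

## 5. The upper bound in (3)

Here we use the planar isoperimetric inequality on $\Omega$ itself.

**Lemma 7.** *If $f$ is admissible and $y=\int|f|\rho\,dm$, then $2\Gamma(f\rho)\le\frac14+C\sqrt{1-y}$, with an absolute constant $C$.*

*Proof.* Rescale so that $A=1$, and identify functions on $\mathbb D$ and $\Omega$ through $\psi$. We first show that

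$$
\Gamma(g\rho)\le\tfrac18\quad\text{whenever }|g|\le1\text{ and }\int_\Omega g=0. \tag{18}
$$

For every measurable $Z\subset\Omega$ we have $|\int_Zg|\le\min(|Z|,1-|Z|)$. Let $u\in C_c^\infty(\Omega)$ and $a_\pm=|\{\pm u>0\}|$. Let $u_\pm^*$ be the decreasing rearrangements of $u_\pm$. The layer-cake formula and the Pólya–Szegő inequality give

$$
\Bigl|\int_\Omega ug\Bigr|\le\sum_\pm\int_0^{a_\pm}\min(s,1-s)\,|(u_\pm^*)'|\,ds,\qquad
D(u)\ge4\pi\sum_\pm\int_0^{a_\pm}s\,|(u_\pm^*)'|^2ds .
$$

Put $W(a)=\int_0^a\min(s,1-s)^2\,ds/s$. By Cauchy–Schwarz,

$$
\Bigl(\int_\Omega ug\Bigr)^2\le\frac{D(u)}{4\pi}\bigl(W(a_+)+W(a_-)\bigr).
$$

Now $a_++a_-\le1$. For $a\ge\frac12$, the derivative of $W(a)+W(1-a)$ is $(1-a)(1-2a)/a\le0$. So $W(a_+)+W(a_-)\le2W(\frac12)=\frac14$, and (8) gives (18).

Let $\eta=\sqrt{2-2y}$. Then $\|f-\operatorname{sgn}f\|_{L^2(\Omega)}\le\eta$. Let $g$ be $\operatorname{sgn}f$ minus its mean. Then $|g|\le1+\eta$ and $\|f-g\|_{L^2(\Omega)}\le\eta$. The Faber–Krahn inequality and (8) give $\Gamma((f-g)\rho)\le2\eta^2/j_{0,1}^2\le\eta^2$. Hence $\Gamma(f\rho)^{1/2}\le(1+\eta)/\sqrt8+\eta$. ∎

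Let $\alpha\to2$ along any sequence. Choose domains and admissible functions $f$ with $2I(f\rho)/R\ge4C_\alpha-1/q$. Put $x=S/q$. By (2), (10) and (12),

$$
\frac1e-o(1)\le\Bigl(x+\frac cq\Bigr)e^{-x}\,e^{-\kappa_1-\kappa_2/p}.
$$

It follows that $x\to1$ and $\kappa_1,\kappa_2\to0$. By (12), $y^2/R\to1/e$. Since $y\le1$, the numbers $R$ are bounded.

We claim that $y\to1$. Since $f^2\rho=y|f|\mu$, Pinsker's inequality gives

$$
\int\bigl|1-y|f|\bigr|\,\mu\,dm\to0,\qquad\|\mu-(\rho/R)^p\|_1\to0 .
$$

Fix $0<\theta<1$ and let $Z=\{y|f|<\theta\}$. The first limit gives $\int_Z\mu\,dm\to0$. The second then gives

$$
\int_Z\rho\,dm\le R\Bigl(\int_Z(\rho/R)^pdm\Bigr)^{1/p}\to0 .
$$

Hence $y^2=\int(yf)^2\rho\,dm\ge\theta^2-o(1)$. This proves the claim, and so $R\to e$.

Finally, (10), (13) and Lemma 7 give

$$
\frac{2I(f\rho)}R=\frac{2B(f\rho)+2\Gamma(f\rho)}R\le e^{-S/q}(S+\log8)+\frac1{4e}+o(1)\le\frac qe\,8^{1/q}+\frac1{4e}+o(1).
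$$

This matches (17), and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

**The first eigenvalue.** We bound the quotient in (7). By density and Fatou's lemma, applied to the double-integral formula for the variance, we may assume that $v$ is a nonconstant real polynomial. Its level sets are then null.

Let $d\sigma=2(1+|z|^2)^{-2}dm$ be the normalized area measure of the hemisphere. Note that $m\le2\sigma$. Define

$$
s(z)=\sigma\{v\le v(z)\},\qquad t(z)=\log\frac{s(z)}{1-s(z)} .
$$

Under $\sigma$, the variable $t$ has density $e^t/(1+e^t)^2\le e^{-|t|}$. Also $v=V(t)$ almost everywhere, with $V$ increasing.

Extend $v$ to the sphere by reflection in $\partial\mathbb D$. Its spherical rearrangement is $V(\log|z|^2)$. By Pólya–Szegő, $V$ is locally absolutely continuous and $2D(v)\ge4\pi\int V'^2dt$.

Let $\Theta$ be the distribution function of $t$ under $\rho m$. It is continuous. Since $(V(t)-V(t'))^2\le|t-t'|\int V'^2$,

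$$
\operatorname{Var}_{\rho m}v\le\frac{D(v)}{4\pi}\iint|t-t'|\,d\Theta\,d\Theta=\frac{D(v)}{2\pi}\int_{\mathbb R}\Theta(1-\Theta)\,dt. \tag{19}
$$

Put $G=\Theta$ on $(-\infty,0)$ and $G=1-\Theta$ on $[0,\infty)$. Then $\int G\,dt=\int|t|\,d\Theta$, which is finite by Gibbs' inequality with $\Phi=|t|/2$. With $\beta=\Theta(0)$,

$$
\int\log G\,d\Theta=\beta\log\beta+(1-\beta)\log(1-\beta)-1\ge-1-\log2 .
$$

Now take $\Phi=|t|+2\log G(t)-\log2$. Since $m\le2\sigma$, we have $\int e^\Phi dm\le\int G^2dt$. Integrating Young's inequality $\rho\Phi\le\rho\log\rho-\rho+e^\Phi$ gives

$$
\int G\,dt-2-3\log2\le E_2-1+\int G^2dt .
$$

Thus $\int\Theta(1-\Theta)\,dt=\int(G-G^2)\,dt\le E_2+\log(8e)$. With (19), this proves the first inequality in (5).

**Higher eigenvalues.** Give $\mathcal H$ the norm $D^{1/2}$. It is the orthogonal sum of $H_0^1$ and its harmonic subspace. Let $T_0$ and $T_1$ be the maps $v\mapsto v\circ\psi^{-1}$ from these two subspaces into $L^2(\Omega)$.

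The squared singular values of $T_0$ are the reciprocals of the Dirichlet eigenvalues of $\Omega$. The Li–Yau inequality [10] says that $s_i(T_0)^2\le A/(2\pi i)$.

The harmonic subspace has the orthonormal basis $\operatorname{Re}z^n/\sqrt{\pi n}$, $\operatorname{Im}z^n/\sqrt{\pi n}$, $n\ge1$. Since $\int(1-|z|^2)^{-1/2}dm=2$, Gibbs' inequality gives

$$
\sum_is_i(T_1)^2=\frac A\pi\int\rho\log\frac1{1-|z|^2}\,dm\le\frac{2A}\pi(E_2+\log2).
$$

The space $\mathcal H$ has codimension one in $H^1(\mathbb D)$. Take $i=\lceil k/2\rceil$. The min–max principle and Weyl's inequality for $T_0T_0^*+T_1T_1^*$ give

$$
\frac1{\lambda_k}\le s_i(T_0)^2+s_i(T_1)^2\le\frac{A}{\pi k}(1+4\log2+4E_2)\le\frac{4A(1+E_2)}{\pi k}.
$$

In particular $\lambda_k\to\infty$, so the spectrum is discrete.

**Optimality.** Let $\psi=z+\varepsilon\phi_a$ with $0<\varepsilon\le1$. Put $b=b_a$ and $L=\log(1/\delta)$, and let $a\to1$. The difference quotient of $\psi$ is $1+\varepsilon\delta/((1-az)(1-aw))$. It never vanishes, because a product of two numbers with positive real part is never negative. So $\psi$ is univalent. Also $\|\psi'\|_2^2=1+\varepsilon^2+2\varepsilon\delta$.

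Take $v=-\log|1-az|$. Then $D(v)=\pi L$ and $\|v\|_2\le1$. Since $v\circ\phi_{-a}=L+\log|1+az|$, we also have $\|(v-L)b\|_2\le1$. For real $\xi$,

$$
(v-\xi)\psi'=\bigl[v+\varepsilon(v-L)b\bigr]+\bigl[-\xi+\varepsilon(L-\xi)b\bigr].
$$

The first bracket has norm at most $2$. Since $\int b\,dm=\delta$, the squared norm of the second is at least

$$
(1-\delta)\bigl(\xi^2+\varepsilon^2(L-\xi)^2\bigr)\ge(1-\delta)\frac{\varepsilon^2L^2}{1+\varepsilon^2}.
$$

Hence (7) gives

$$
P\ge(4-o(1))\frac{\varepsilon^2L}{(1+\varepsilon^2)^2}\qquad\text{whenever }\varepsilon L\to\infty. \tag{20}
$$

We have $\|b\|_1=\delta L/a^2$, $\|b\|_2=1$ and $\|b\|_\infty\le4e^L$. So, for fixed $\varepsilon$,

$$
E_2\le\frac2{1+\varepsilon^2}\int(1+\varepsilon|b|)^2\log(1+\varepsilon|b|)\,dm\le\frac{2\varepsilon^2L}{1+\varepsilon^2}+O(1).
$$

Thus $P\to\infty$ and $\liminf P/E_2\ge2/(1+\varepsilon^2)$. Letting $\varepsilon\to0$ shows that the coefficient $2$ is optimal.

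For the last assertion, note that $\rho\le|\psi'|^2$. Splitting the disc according to whether $\varepsilon|b|\le1$ gives

$$
\int\rho\,\omega(\rho)\,dm\le4\omega(4)+4\varepsilon^2\omega(25e^{2L}).
$$

Choose $\varepsilon^{-2}=1+\omega(25e^{2L})$. The right side stays bounded, while $\varepsilon^2L\to\infty$. By (20), $P\to\infty$. ∎

*Remark.* The upper bounds in Section 3 and the first inequality in (5) hold for the right side of (7) with any positive probability density $\rho$. They therefore apply, with an extra factor $Q$, when $\psi$ is only $Q$-quasiconformal and $|\psi'|^2$ is replaced by its Jacobian. This also improves Theorem A of [8].

## 7. Proof of Theorem 4

Let $\Omega=\Psi(\mathbb D)$, where $\Psi$ is $K$-quasiconformal on $\mathbb C$. As in [9], extend $u\in H^1(\Omega)$ by composing it with the reflection $w\mapsto\Psi\bigl(1/\overline{\Psi^{-1}(w)}\bigr)$. A $K$-quasiconformal change of variables multiplies Dirichlet integrals by at most $K$, and $\partial\Omega$ is null. So the extension $U\in H^1_{\rm loc}(\mathbb C)$ satisfies

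$$
\int_{\mathbb C}|\nabla U|^2\le(1+K^2)\int_\Omega|\nabla u|^2. \tag{21}
$$

**The diameter.** Let $g(w)=\gamma\bigl(w+\sum_{n\ge0}\beta_nw^{-n}\bigr)$, with $\gamma>0$, map $\{|w|>1\}$ conformally onto the exterior of $\Omega$. Put $\Sigma=\sum n|\beta_n|^2$. Classically [5], $A=\pi\gamma^2(1-\Sigma)$ and $d:=\operatorname{diam}\Omega\le4\gamma$.

Apply (21) to the two coordinate functions. Their total energy in $\Omega$ is $2A$. By conformal invariance and Dirichlet's principle, their extensions have total exterior energy at least $2\pi\gamma^2(1+\Sigma)$. Hence $4\pi\gamma^2\le2(1+K^2)A$, and

$$
2\pi d^2\le16(1+K^2)A. \tag{22}
$$

**The upper bound.** Let $f\in L^2(\Omega)$ have mean zero and norm one, and extend it by zero. Its logarithmic potential has Dirichlet integral $J(f)/2\pi$, so

$$
\Bigl(\int fU\Bigr)^2\le\frac{J(f)}{2\pi}\int_{\mathbb C}|\nabla U|^2 .
$$

By (21), $1/\lambda_1\le(1+K^2)\sup_fJ(f)/2\pi$.

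Put $y=\int|f|\le\sqrt A$, and let $\nu_\pm=2f_\pm/y$. These are probability densities. Jensen's inequality gives

$$
\sum_\pm\int\nu_\pm\log\nu_\pm=2\int\frac{|f|}y\log\frac{2|f|}y\le2\log\frac2{y^2}.
$$

The kernel of $J$ is at least $-\log d$ on $\Omega\times\Omega$. So (6) gives

$$
J(f)\le\frac{y^2}4\bigl(J(\nu_+)+J(\nu_-)+2\log d\bigr)\le\frac{y^2}4\log\frac{2\pi ed^2}{y^2}\le\frac A4\log\frac{2\pi ed^2}A .
$$

The last step uses $y^2\le A\le2\pi d^2$. Together with (22), this proves the inequality.

**Sharpness.** Fix $0<\varepsilon<1$. For large $K$ put

$$
\kappa=\frac K{(1+\varepsilon)^2},\qquad h_0=\frac\pi{\kappa^2},\qquad T=(1-\varepsilon)\log\kappa,\qquad h(x)=\min\Bigl(\frac\pi2,\ h_0+\varepsilon(|x|-T)_+\Bigr).
$$

Write $\zeta=x+iy$. The map $z=\tanh(\zeta/2)$ identifies the cylinder $\mathbb C/2\pi i\mathbb Z$ with $\widehat{\mathbb C}\setminus\{\pm1\}$. It sends $\{|y|<\pi/2\}$ to $\mathbb D$ and $i\pi$ to $\infty$. Let $\Omega$ be the image of $\{|y|<h(x)\}$.

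Let $\eta(x,y)$ be odd in $y$ and affine in $y$ on $[0,\pi/2]$ and on $[\pi/2,\pi]$, with values $0,h(x),\pi$ at $y=0,\pi/2,\pi$. The homeomorphism

$$
(s,y)\mapsto\bigl(2s/\kappa,\ \eta(2s/\kappa,y)\bigr)
$$

of the cylinder fixes $i\pi$ and maps $\{|y|<\pi/2\}$ onto $\{|y|<h(x)\}$. Its differential is

$$
\begin{pmatrix}1&0\\\eta_x&1\end{pmatrix}\begin{pmatrix}2/\kappa&0\\0&\eta_y\end{pmatrix},\qquad|\eta_x|\le\varepsilon,\quad\frac2{\kappa^2}\le\eta_y\le2 .
$$

Its dilatation is therefore at most $(1+\varepsilon)^2\kappa=K$. The points $\pm1$ are removable, so $\Omega$ is a $K$-quasidisc.

On $\{|y|\le\pi/2\}$ we have $|dz/d\zeta|^2=(\cosh x+\cos y)^{-2}\asymp e^{-2|x|}$. The part of $\Omega$ with $|x|\le T$ thus has area $O(\kappa^{-2})$. The rest has area at least a constant times $\varepsilon e^{-2T}=\varepsilon\kappa^{-2+2\varepsilon}$, so it carries a fraction $1-o(1)$ of $A$.

Let $u=\max(-1,\min(1,x/T))$. This function is odd, so it has mean zero. It satisfies $\int_\Omega u^2=(1-o(1))A$ and $\int_\Omega|\nabla u|^2=4h_0/T$. Hence

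$$
P\ge(1-o(1))\kappa^2T=\Bigl(\frac{1-\varepsilon}{(1+\varepsilon)^4}-o(1)\Bigr)K^2\log K .
$$

Letting $\varepsilon\to0$ completes the proof. ∎
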